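\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{thm-intro}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newenvironment{defn-intro}[1]{\par\medskip\noindent\textbf{Definition~\ref{#1}.}}{\par\medskip}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Coalg}{Coalg}
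\DeclareMathOperator{\Sym}{Sym}
\newcommand\cA{\mathscr{A}}
\newcommand\cB{\mathscr{B}}
\newcommand\cC{\mathscr{C}}
\newcommand\cE{\mathscr{E}}
\newcommand\cF{\mathscr{F}}
\newcommand\cI{\mathscr{I}}
\newcommand\cJ{\mathscr{J}}
\newcommand\cK{\mathscr{K}}
\newcommand\cL{\mathscr{L}}
\newcommand\cS{\mathscr{S}}
\newcommand\cT{\mathscr{T}}
\newcommand\cV{\mathscr{V}}
\newcommand\cW{\mathscr{W}}
\newcommand\cX{\mathscr{X}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\bone{\mathbf{1}}
\newcommand\sT{\mathsf{T}}
\newcommand\sW{\mathsf{W}}
\newcommand\Iso{\mathsf{Iso}}
\newcommand\Thick{\mathsf{Thick}}
\newcommand\Lin{\mathsf{Lin}}
\newcommand\Nil{\mathsf{Nil}}
\newcommand\Split{\mathsf{Split}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\st{^{\mathrm{st}}}
\newcommand\ac{^{\mathsf{a}}}
\newcommand\slice[1]{_{/#1}}
\newcommand\pp{\mathbin{\square}}
\newcommand\susp{\Sigma^\infty_+}

\title{Nilpotent Left-exact Localizations of $\infty$-Topoi:\\ Classification by Tensor Categories}
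\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the left-exact localizations $\cE\to\cB$ with nilpotent congruence, for every $\infty$-topos $\cB$ and every order of nilpotence.
The parametrized spectra of $\cE$ form a nilpotent extension of the tensor categories of parametrized spectra of $\cB$.
We show that, conversely, every such extension defines an $\infty$-topos of cocommutative coalgebras, and that the resulting adjunction is comonadic.
It is an equivalence when certain Tate constructions vanish, for example rationally.
As an application, every nilpotent non-unital tensor category is the stabilization of the infinitesimal part of an $\infty$-topos.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subtopoi of an ordinary topos are encoded by Grothendieck topologies.
An $\infty$-topos can have further left-exact localizations, which no topology detects.
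Anel, Biedermann, Finster and Joyal introduced {\it congruences} in \cite{I} to treat all left-exact localizations together, and they showed how to generate them.
In \cite{III} they defined a product of congruences, similar to the product of ideals, and they proved that the Goodwillie tower is the tower of powers of a congruence.
In this picture, a localization $\cE\to\cB$ with nilpotent congruence is an infinitesimal thickening of $\cB$, and every subtopos has a tower of such thickenings as its neighborhoods.

These results explain how to present a thickening inside a given $\infty$-topos.
They leave two questions open.
What are the thickenings of a given $\cB$?
Does the resemblance with commutative algebra come from an actual comparison?

\bigskip
We address both questions, for every $\cB$ and in every order.
\begin{enumerate}
\item We construct a thickening of $\cB$ from any nilpotent extension of its stable tensor categories (Theorem~\ref{thm:topos}).
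\item We show that a thickening of $\cB$ is the same thing as such an extension together with a coaction of a certain comonad (Theorem~\ref{thm:comonadic}). When Tate constructions vanish, the coaction exists and is unique (Theorem~\ref{thm:tame}).
\end{enumerate}

\bigskip
Here are the precise statements. The prefix ``$\infty$'' is omitted from now on.

\begin{defn-intro}{def:thickening}
A {\it thickening of order $\leq n$} of a topos $\cB$ is a left-exact localization of topoi $q:\cE\to\cB$ such that the pushout product of any $n+1$ maps inverted by $q$ is invertible.
\end{defn-intro}

Thickenings form a category $\Thick_n(\cB)$, whose morphisms are the cocontinuous left-exact functors over $\cB$ which preserve local objects.
Let $\iota$ be the right adjoint of $q$.
For $B\in\cB$, the category $\sT(\cE)_B=\Sp(\cE\slice{\iota B})$ of spectra over $\iota B$ is a tensor category.
It maps to $\Sp(\cB\slice B)$, and the kernel is a nilpotent ideal.
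We axiomatize this situation under the name {\it linear thickening} (Definition~\ref{def:linear}).
A linear thickening is a family of tensor categories $\cT_B$, related by functors $f^*$ and $f_!$, together with localizations
\[
\cI_B\longrightarrow\cT_B\longrightarrow\Sp(\cB\slice B),
\qquad \cI_B^{\otimes(n+1)}=0,
\]
whose right adjoints are prescribed.
Linear thickenings form a category $\Lin_n(\cB)$.

In the other direction, let $\sW(\cT)$ be the category of pairs $(B,C)$, where $B\in\cB$ and $C$ is a cocommutative coalgebra in $\cT_B$ whose counit is invertible modulo $\cI_B$.

\begin{thm-intro}{thm:topos}
For every linear thickening $\cT$ of order $\leq n$, the category $\sW(\cT)$ is a topos, and it is a thickening of $\cB$ of order $\leq n$.
\end{thm-intro}

Our main result says that this construction controls all thickenings.

\begin{thm-intro}{thm:comonadic}
The functor $\sT:\Thick_n(\cB)\to\Lin_n(\cB)$ is left adjoint to $\sW$, and it is comonadic.
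\end{thm-intro}

A thickening is thus a linear thickening with a coassociative coaction $\cT\to\sT\sW(\cT)$, just as a $\lambda$-ring is a commutative ring with a coaction of the big Witt vectors.
As for $\lambda$-rings, the difficulty of the structure comes from the symmetric groups.
We call $\cT$ {\it tame} if the Tate constructions $(N\otimes c^{\otimes k})^{t\Sigma_k}$ vanish for all $N\in\cT_B$ and $c\in\cI_B$.
This holds whenever $n!$ is invertible on the ideal.
We call $\cE$ tame if $\sT(\cE)$ is.

\begin{thm-intro}{thm:tame}
The functors $\sT$ and $\sW$ are inverse equivalences between tame thickenings and tame linear thickenings of $\cB$.
\end{thm-intro}

In particular, a tame thickening is the topos of coalgebras in its own parametrized spectra.
Table~\ref{table} shows how the basic notions correspond.

\begin{table}[htbp]
\centering
\caption{Thickenings and their linearizations}
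\label{table}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
{\it Thickening $\cE$} & {\it Linear thickening $\cT$}\\
\hline
congruence & tensor ideal\\
\hline
map in the congruence & its cofiber\\
\hline
pushout product & tensor product\\
\hline
object & cocommutative coalgebra\\
\hline
pullback & cobar construction\\
\hline
\end{tabular}
\end{table}

The statements are simplest for the {\it split} thickenings of the topos $\cS$ of spaces, that is, those for which $\iota$ is also left adjoint to $q$.
The linear datum is then a single non-unital tensor category $\cI$ with $\cI^{\otimes(n+1)}=0$, and comonadicity gives an existence theorem with no tameness assumption.

\begin{thm-intro}{thm:realization}
Every non-unital tensor category $\cI$ with $\cI^{\otimes(n+1)}=0$ is the kernel of $\Sp(\cE)\to\Sp$ for a split thickening $\cE$ of $\cS$ of order $\leq n$, which can be chosen functorially in $\cI$. If $\cI$ is tame, then $\cE$ is unique.
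\end{thm-intro}

\bigskip
The proofs all rest on one observation.
Colimits of coalgebras are computed on underlying objects, but their limits are usually intractable.
Nilpotence turns the cobar construction into a finite limit, which makes pullbacks computable and colimits universal.
It also shows that base change does not alter the {\it leading term} of the cofiber of a map (Lemma~\ref{lem:leading}).
Induction on leading terms then proves that groupoids of coalgebras are effective, that every object of a thickening has a finite tower of principal fibrations with stable fibers, and that $\sT\sW(\cT)\to\cT$ is conservative on the ideal.

\bigskip
Several parts of this picture have precedents.
Biedermann and Rezk observed that parametrized spectra form a topos.
Hoyois \cite{Hoyois} proved Joyal's conjecture that spectra can be replaced by any stable presentable category; this is the split case $n=1$ of Theorem~\ref{thm:topos} over $\cS$.
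Coalgebra models go back to Quillen \cite{Quillen}, and Francis and Gaitsgory \cite{FG} showed that Koszul duality behaves well in pro-nilpotent tensor categories.
The closest earlier result is Heuts's classification \cite{Heuts} of the Goodwillie towers of pointed compactly generated categories by Tate diagonals.
The principle that a homotopy theory becomes a theory of coalgebras in its stabilization when Tate constructions vanish comes from his work and from that of Kuhn \cite{Kuhn}.
Heuts's classification concerns a different class of categories, for which descent is neither assumed nor proved.
Blans and Heuts \cite{BH} recently showed that weakly contractible colimits of spectral Lie algebras are universal.
The comparison with Witt vectors follows Joyal's description of them as a right adjoint \cite{Joyal}.

\medskip
Our results have two limitations.
For a congruence which is not nilpotent, they describe only the stages of its completion tower (Section~\ref{sec:towers}).
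Outside the tame case, they describe the extra structure by a comonad, and we do not give a presentation of that comonad by generators and relations.

\section{Preliminaries}

\subsection{Conventions and notations}

A {\it category} is an $(\infty,1)$-category and a {\it topos} is an $\infty$-topos; our general references are \cite{HTT,HA}.
We write $\cS$ for spaces, $\Sp$ for spectra, $[\cC,\cV]$ for a functor category, $1$ for a terminal object and $\bone$ for a monoidal unit.
The diagonal of a map $u$ is $\Delta(u)$, and the pushout product of $u$ and $v$ is $u\pp v$.
Categories of topoi, or of tensor categories, are formed in a larger universe and have only invertible 2-cells.
Throughout, $\cB$ is a fixed topos and $n\geq1$ is a fixed integer.

\subsection{Products of congruences}

We use the terminology of \cite{I}.
A class of maps in a topos is {\it acyclic} if it contains the isomorphisms and is closed under composition, base change, and colimits in the arrow category.
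It is a {\it congruence} if it is also closed under finite limits in the arrow category.
Congruences are closed under diagonals and have the 3-for-2 property \cite[Proposition 4.2.3]{I}.
We write $\Lambda\ac$ for the acyclic class generated by $\Lambda$.
The {\it product} of two acyclic classes is $\cK\cdot\cL=(\cK\pp\cL)\ac$.

\begin{theorem}[\cite{III}]
\label{thm:product}
The product of acyclic classes is associative, and $\Lambda\ac\cdot\Gamma\ac=(\Lambda\pp\Gamma)\ac$.
The product of two congruences is a congruence.
\end{theorem}

Thus $\cK^{n+1}=\Iso$ if and only if every pushout product of $n+1$ maps of $\cK$ is invertible.
The next statement is the generalized Blakers--Massey theorem, applied to the modality generated by one map \cite[Theorem 3.2.20]{I}.

\begin{theorem}[\cite{BM}]
\label{thm:BM}
Let $P$ be the pushout of two maps $f:Z\to X$ and $g:Z\to Y$ in a topos.
Then the map $Z\to X\times_PY$ belongs to $\{\Delta(f)\pp\Delta(g)\}\ac$.
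\end{theorem}

\subsection{Spectra and coalgebras}
\label{sec:spectra}

A {\it tensor category} is a stable presentable category with a symmetric monoidal structure which is cocontinuous in each variable.
A {\it tensor functor} is a cocontinuous symmetric monoidal functor.

If $\cC$ has finite limits, $\Sp(\cC)$ is the category of sequences $M=(M_k)$ of pointed objects with isomorphisms $M_k\simeq\Omega M_{k+1}$.
Let $\Phi:\cC\to\cV$ be any functor to a cocomplete stable category.
For a pointed object $P$, let $\overline\Phi(P)$ be the cofiber of $\Phi(1)\to\Phi(P)$.
The cartesian squares defining $M$ give maps $\Sigma\overline\Phi(M_k)\to\overline\Phi(M_{k+1})$, and we put
\[
\Phi\st(M)=\colim_k\ \Sigma^{-k}\,\overline\Phi(M_k).
\]

We use the following standard facts about a topos $\cE$ \cite[1.4, 4.8.2]{HA}.
The functor $\susp:\cE\to\Sp(\cE)$ is the universal cocontinuous symmetric monoidal functor from $(\cE,\times)$ to a tensor category.
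We have
\begin{equation}
\label{eq:stabilization}
M=\colim_k\Sigma^{-k}\Sigma^\infty M_k,
\qquad
\Omega^\infty\Sigma^\infty P=\colim_k\Omega^k\Sigma^kP,
\end{equation}
so the tensor functor extending $\Phi$ is $\Phi\st$.
A cocontinuous left-exact functor between topoi acts levelwise on spectra, and so does its right adjoint.
For $f:X\to Y$, the tensor functor $f^*:\Sp(\cE\slice Y)\to\Sp(\cE\slice X)$ has a left adjoint $f_!$, which commutes with $\susp$ and satisfies the base change and projection formulas.

\medskip
A {\it coalgebra} in a symmetric monoidal category $\cV$ is a commutative algebra in $\cV\op$.
We write $U:\Coalg(\cV)\to\cV$ for the forgetful functor.

\begin{proposition}
\label{prop:coalgebras}
Let $\cV$ be a presentable category with a symmetric monoidal structure which is cocontinuous in each variable.
\begin{enumerate}
\item The category $\Coalg(\cV)$ is presentable. The functor $U$ is conservative and cocontinuous, and it takes finite products to tensor products.
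\item If $\cC$ has finite products, symmetric monoidal functors $(\cC,\times)\to\cV$ are equivalent to functors $\cC\to\Coalg(\cV)$ preserving finite products.
\item The functor $U$ preserves the limit of a diagram $(C_j)$ whenever $(\lim UC_j)^{\otimes r}\to\lim\,(UC_j)^{\otimes r}$ is invertible for all $r\geq0$.
\item Suppose that $\cV$ is stable, that $c^{\otimes(n+1)}=0$, and that every functor $N\otimes-$ preserves the limits $(c^{\otimes k})^{h\Sigma_k}$.
Then a map $UC\to c$ exhibits $C$ as the cofree coalgebra on $c$ if and only if the induced map
$UC\to\bigoplus_{k=0}^n(c^{\otimes k})^{h\Sigma_k}$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Presentability is \cite[Corollary 2.9]{Peroux}.
The other assertions are statements about algebras in $\cV\op$.
See \cite[3.2.2 and 3.2.4.7]{HA} for (1), \cite[2.4.3.18 and 3.2.4.7]{HA} for (2), the proof of \cite[3.2.3.1]{HA} for (3), and the description of free algebras by operadic colimits in \cite[3.1.3]{HA} for (4).
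\end{proof}

The {\it cobar construction} of a diagram $X\to Z\leftarrow Y$ in a category with finite limits is the cosimplicial object
\[
\Cob^k(X,Z,Y)=X\times Z^k\times Y.
\]
Its cofaces are given by graphs and diagonals, and its codegeneracies forget one factor $Z$.
Its limit is $X\times_ZY$.
We write $\Tot_k$ for the partial totalizations of a cosimplicial object.
They are finite limits \cite[1.2.4.17]{HA}.

\begin{lemma}
\label{lem:cobar}
Let $X\to Z\leftarrow Y$ be coalgebras in a tensor category, let $\overline Z$ be the fiber of the counit $UZ\to\bone$, and put $C^\bullet=U\Cob^\bullet(X,Z,Y)$.
The fiber of $\Tot_kC\to\Tot_{k-1}C$ is $\Omega^k(UX\otimes\overline Z{}^{\otimes k}\otimes UY)$.
If $\overline Z{}^{\otimes(n+1)}=0$, then $\Tot C=\Tot_nC$, and this totalization is preserved by every exact functor.
\end{lemma}

\begin{proof}
For any cosimplicial object in a stable category, this fiber is $\Omega^k$ of the total fiber of the $k$-cube of codegeneracies.
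Here the cube is the tensor product of $UX\otimes UY$ with $k$ copies of the counit.
If the total fibers vanish for $k>n$, they still vanish after applying an exact functor, and such a functor preserves $\Tot_n$.
\end{proof}

\subsection{Fibrations}
\label{sec:fibrations}

Consider a cartesian fibration over $\cB$ whose fibers have finite limits, preserved by the functors $f^*$.
A finite limit in the total category is computed by taking the limit in $\cB$, pulling the diagram back to the fiber over it, and taking the limit there \cite[4.3.1]{HTT}.
Hence a functor between two such fibrations is left-exact if it preserves cartesian maps and is left-exact on each fiber.
Dually, in a cocartesian fibration with cocomplete fibers and cocontinuous functors $f_!$, we have
\begin{equation}
\label{eq:colimit}
\colim_i\,(B_i,M_i)=\big(B,\ \colim_i f_{i!}M_i\big),
\end{equation}
where $f_i:B_i\to B$ is the colimit cone in $\cB$.

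Let $B\mapsto\cT_B$ be a functor from $\cB\op$ to symmetric monoidal categories.
Its total category $\cT$ has the {\it external product}
\[
(B,M)\boxtimes(B',M')=(B\times B',\ p_1^*M\otimes p_2^*M').
\]
This identifies such functors with the symmetric monoidal cartesian fibrations over $(\cB,\times)$ whose product preserves cartesian maps.
Natural transformations correspond to the symmetric monoidal functors over $\cB$ which preserve cartesian maps; see \cite[Theorem 2.1]{Ramzi} and \cite[2.4.3.18]{HA}.
Moreover, $\Coalg(\cT)\to\Coalg(\cB)=\cB$ is the cartesian fibration with fibers $\Coalg(\cT_B)$, and its cartesian maps are detected in $\cT$.
Indeed, coalgebras are sections of a fibration, and cartesian lifts of sections are computed pointwise.

\section{Thickenings and their linearization}

\subsection{Thickenings}

An {\it extension} of $\cB$ is a presentable category $\cX$ with a left-exact functor $q:\cX\to\cB$ having a fully faithful right adjoint $\iota$.
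We call the objects $\iota B$ {\it sheaves}, and we call a map {\it vertical} if $q$ inverts it.

The functor $q$ is a cartesian fibration, with $g^*X=X\times_{\iota B}\iota B'$ for $g:B'\to B$.
Every map factors as a vertical map followed by a cartesian one.
The fiber $\cX_B$ is the full subcategory of $\cX\slice{\iota B}$ spanned by the vertical maps, and it is closed under finite limits.
The cartesian maps are the base changes of maps between sheaves, and $X$ is a sheaf if and only if $X\to1$ is cartesian.
Therefore a left-exact functor over $\cB$ preserves sheaves if and only if it preserves cartesian maps.

\begin{definition}[Thickening]
\label{def:thickening}
A {\it thickening of order $\leq n$} of $\cB$ is an extension $q:\cE\to\cB$ such that $\cE$ is a topos and the congruence $\cK$ of vertical maps satisfies $\cK^{n+1}=\Iso$.
A {\it morphism} of thickenings is a cocontinuous left-exact functor over $\cB$ which preserves sheaves.
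We write $\Thick_n(\cB)$ for the resulting category.
\end{definition}

\begin{lemma}
\label{lem:nilpotent}
Let $\cE$ be a thickening of order $\leq n$, and let $X\in\cE$.
\begin{enumerate}
\item The pushout product in $\cE\slice X$ of $n+1$ vertical maps is invertible.
\item Every vertical monomorphism is invertible.
\item If $P$ is a pointed object of $\cE\slice X$ such that $P\to X$ is vertical and $\Sigma^\infty P=0$, then $P\to X$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This pushout product is the base change of the pushout product in $\cE$ along $X\to X^{n+1}$.

\smallskip\noindent
(2) A monomorphism with target $X$ is equal to each of its pushout powers in $\cE\slice X$.

\smallskip\noindent
(3) We work in $\cE\slice X$.
Let $\cL$ be the congruence generated by $P\to1$.
It consists of vertical maps, so $\cL^{n+1}=\Iso$ by (1).
It contains the maps $\Sigma^kP\to1$ and their diagonals.
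By Theorem~\ref{thm:BM}, the maps $\Sigma^kP\to\Omega\Sigma^{k+1}P$ belong to $\cL^2$.
The class $\cL^2$ is a congruence, so it is closed under loops, composition and colimits.
By \eqref{eq:stabilization}, it contains $P\to\Omega^\infty\Sigma^\infty P=1$.
Thus $\cL=\cL^2$, and so $\cL=\cL^{n+1}=\Iso$.
\end{proof}

\subsection{Tensor bundles and linear thickenings}

\begin{definition}[Tensor bundle]
A {\it tensor bundle} on $\cB$ is a functor $B\mapsto\cT_B$ from $\cB\op$ to tensor categories such that
\begin{enumerate}[label=\roman*)]
\item each $f^*$ has a left adjoint $f_!$;
\item the projection maps $f_!(M\otimes f^*N)\to f_!M\otimes N$ are invertible, and so is the base change map $f'_!g'^*\to g^*f_!$ of each cartesian square in $\cB$;
\item the total category $\cT$ is presentable.
\end{enumerate}
A {\it morphism} of tensor bundles is a natural family of tensor functors commuting with the functors $f_!$.
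\end{definition}

By (ii), the external product preserves cocartesian maps.
It is therefore cocontinuous in each variable, by \eqref{eq:colimit}.

A thickening $\cE$ defines a tensor bundle $\sT(\cE)$, with
\[
\sT(\cE)_B=\Sp(\cE\slice{\iota B}).
\]
Condition (ii) holds because $\iota$ is left-exact.
The total category is the pullback along $\iota$ of the tangent bundle of $\cE$ \cite[7.3.1]{HA}.
It is presentable, being a pullback of right adjoints between presentable categories.
The construction is functorial in $\cE$.
In particular, $q$ induces a morphism $\pi:\sT(\cE)\to\sT(\cB)$.

For a tensor bundle $\cT$, let $h_B:\cB\slice B\to\cT_B$ be the functor taking $g:B'\to B$ to $g_!\bone$, and put
\[
\sigma_B=h_B\st:\Sp(\cB\slice B)\longrightarrow\cT_B.
\]
Morphisms of tensor bundles commute with $\sigma_B$.
For $\cT=\sT(\cB)$ the functor $\sigma_B$ is the identity, by \eqref{eq:stabilization}.

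\begin{definition}[Linear thickening]
\label{def:linear}
A {\it linear thickening of order $\leq n$} of $\cB$ is a tensor bundle $\cT$ with a morphism $\pi:\cT\to\sT(\cB)$ such that, for every $B$,
\begin{enumerate}[label=\roman*)]
\item the tensor product of any $n+1$ objects of the {\it ideal} $\cI_B=\ker\pi_B$ is zero;
\item the isomorphism $\pi_B\sigma_B\simeq\mathrm{id}$ is the counit of an adjunction $\pi_B\dashv\sigma_B$.
\end{enumerate}
We write $\Lin_n(\cB)$ for the full subcategory that they span among the tensor bundles over $\sT(\cB)$.
\end{definition}

The ideals $\cI_B$ are preserved by $f^*$ and $f_!$.
By (ii), every $N\in\cT_B$ lies in a fiber sequence
\begin{equation}
\label{eq:sequence}
c\longrightarrow N\longrightarrow\sigma_B\pi_BN,\qquad c\in\cI_B.
\end{equation}

\begin{definition}[Homology]
Let $\cX$ be an extension and $\cT$ a tensor bundle.
A {\it homology} is a cocontinuous symmetric monoidal functor $U:(\cX,\times)\to(\cT,\boxtimes)$ over $\cB$ which preserves cartesian maps.
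\end{definition}

\begin{lemma}
\label{lem:relative}
Homologies $U:\cX\to\cT$ are equivalent to natural families of cocontinuous symmetric monoidal functors
$H_B:\cX\slice{\iota B}\to\cT_B$ commuting with the functors $f_!$.
The correspondence is given by $H_B(X)=f_!\,UX$, where $f:qX\to B$ is the structure map.
\end{lemma}

\begin{proof}
Let $\widetilde\cX$ be the category of triples $(X,B,f:qX\to B)$.
Its projection to $\cB$ has fibers $\cX\slice{\iota B}$, and it is the free cocartesian fibration on $q$ \cite[Theorem 4.5]{GHN}.
The formation of the free cocartesian fibration, with variable base, preserves finite products.
The adjunction therefore passes to commutative monoids.
Since $\boxtimes$ preserves cocartesian maps, symmetric monoidal functors $U:\cX\to\cT$ over $\cB$ are equivalent to symmetric monoidal functors $H:\widetilde\cX\to\cT$ over $\cB$ preserving cocartesian maps, through the stated formula.

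By the base change formula, $H$ preserves cartesian maps if and only if $U$ does.
In that case $H$ is a natural family $(H_B)$, by Section~\ref{sec:fibrations}.
Finally, by \eqref{eq:colimit} and the cocontinuity of $f_!$, the functor $U$ is cocontinuous if and only if every $H_B$ is.
\end{proof}

For a thickening $\cE$, the functors $\susp:\cE\slice{\iota B}\to\Sp(\cE\slice{\iota B})$ thus define a homology $U_\cE:\cE\to\sT(\cE)$.

\begin{corollary}
\label{cor:universal}
Composition with $U_\cE$ is an equivalence between morphisms of tensor bundles $\sT(\cE)\to\cT$ and homologies $\cE\to\cT$.
\end{corollary}

\begin{proof}
Apply the universal property of $\susp$ to the functors $H_B$.
Commutation with $f_!$ can be checked on the objects $\susp X$, since they generate under colimits and desuspensions.
\end{proof}

\subsection{Leading terms}
\label{sec:leading}

Let $\cT$ be a linear thickening of order $\leq n$.
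Let $\cA_k(B)\subseteq\cT_B$ consist of the objects $M$ such that
\[
c_1\otimes\dots\otimes c_k\otimes g^*M=0
\qquad\text{for all $g:B'\to B$ and all $c_1,\dots,c_k\in\cI_{B'}$.}
\]
We usually omit $B$ from the notation.
Each $\cA_k$ is a stable subcategory, closed under colimits, under tensoring with any object, and under $f^*$.
It is also closed under $f_!$, by the base change and projection formulas.
We have
\[
\cA_0=0,\qquad \cI\subseteq\cA_n,\qquad \cI\otimes\cA_k\subseteq\cA_{k-1}.
\]
We say that a map is {\it invertible modulo $\cA_k$} if its cofiber is in $\cA_k$.

Let $U:\cX\to\cT$ be a homology.
For a vertical map $u:X\to Z$ over $B$, we write $\cof(u)\in\cT_B$ for the cofiber of $UX\to UZ$.
A commutative square $u'\to u$ over $g:B'\to B$ induces a map $\cof(u')\to g^*\cof(u)$.

\begin{definition}[Convergent homology]
\label{def:convergent}
The homology $U$ is {\it convergent} if
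\begin{enumerate}[label=\roman*)]
\item for every vertical map $u$ we have $\cof(u)\in\cI$, and $u$ is invertible if $\cof(u)=0$;
\item for every diagram $X\to Z\leftarrow Y$ in a fiber $\cX_B$, the Eilenberg--Moore map
\[
U(X\times_ZY)\longrightarrow\Tot\, U\Cob^\bullet(X,Z,Y)=\Tot\,(UX\otimes UZ^{\otimes\bullet}\otimes UY)
\]
is invertible, the cobar construction being formed in $\cX_B$.
\end{enumerate}
\end{definition}

\begin{lemma}[Leading term]
\label{lem:leading}
Let $U$ be convergent.
Let $u:X\to Z$ be a vertical map with $\cof(u)\in\cA_k$ for some $k\geq1$, and let $u'$ be its base change along a map $Y\to Z$ over $g$.
Then $\cof(u')\to g^*\cof(u)$ is invertible modulo $\cA_{k-1}$.
\end{lemma}

\begin{proof}
If $Y\to Z$ is cartesian, the map is invertible, since $U$ preserves cartesian maps.
We may therefore assume that $Y\to Z$ is vertical.
Apply Definition~\ref{def:convergent}(ii) to $(X,Z,Y)$ and to $(Z,Z,Y)$, and take the cofiber.
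This expresses $\cof(u')$ as the totalization of a cosimplicial object with terms $\cof(u)\otimes UZ^{\otimes j}\otimes UY$.
The map in the statement is the composite
\[
\cof(u')=\Tot_n\longrightarrow\Tot_0=\cof(u)\otimes UY\longrightarrow\cof(u).
\]
By Lemma~\ref{lem:cobar}, the fiber of the first map is an iterated extension of shifts of the objects $\cof(u)\otimes\overline Z{}^{\otimes j}\otimes UY$, for $1\leq j\leq n$.
The fiber of the second map is $\cof(u)\otimes\overline Y$.
All these objects are in $\cA_{k-1}$, because $\overline Z$ and $\overline Y$ are in $\cI$.
\end{proof}

\begin{lemma}
\label{lem:spectrum}
Let $U$ be convergent, and let $M\in\Sp(\cX_B)$ be such that $U\st(M)\in\cA_m$.
Then $\overline U(M_k)\in\cA_m$ for all $k$.
If $m=0$, then $M=0$.
If $m\geq1$, then $\overline U(M_0)\to U\st(M)$ is invertible modulo $\cA_{m-1}$.
\end{lemma}

\begin{proof}
Suppose that $\overline U(M_k)\in\cA_l$ for all $k$, where $l\geq1$.
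This holds for $l=n$.
The map $M_k\to1$ is a base change of $1\to M_{k+1}$.
By Lemma~\ref{lem:leading}, the maps $\Sigma\overline U(M_k)\to\overline U(M_{k+1})$ are invertible modulo $\cA_{l-1}$.
Passing to the colimit, so are the maps
\[
\overline U(M_k)\longrightarrow\Sigma^kU\st(M).
\]
If $l>m$, it follows that $\overline U(M_k)\in\cA_{l-1}$ for all $k$.
Descending induction gives the first assertion.
The second follows from Definition~\ref{def:convergent}(i), and the third is the case $l=m$, $k=0$ of the above.
\end{proof}

\subsection{The linearization of a thickening}

Let $\cE$ be a thickening of order $\leq n$.
For $X\in\cE$, let $\cJ_X$ be the kernel of $\Sp(\cE\slice X)\to\Sp(\cB\slice{qX})$.
It consists of the spectra $M$ for which every $M_k\to X$ is vertical.
These kernels are preserved by base change.

\begin{lemma}
\label{lem:pushforward}
The tensor product of $n+1$ objects of $\cJ_X$ is zero.
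For every vertical map $z:Z\to X$, the functor $z_!:\Sp(\cE\slice Z)\to\Sp(\cE\slice X)$ is conservative.
\end{lemma}

\begin{proof}
A smash product of pointed objects is the cofiber of the pushout product of their base points.
By Lemma~\ref{lem:nilpotent}(1), the smash product of $n+1$ pointed objects which are vertical over $X$ is trivial.
The first assertion follows by \eqref{eq:stabilization}.

Let $p_1,p_2:Z\times_XZ\to Z$ be the projections, and let $D$ be the cofiber of $\Delta(z)_!\bone\to\bone$.
The map $\Delta(z)$ is vertical, so $D\in\cJ_{Z\times_XZ}$.
Put $\Theta M=p_{1!}(D\otimes p_2^*M)$.
The base change and projection formulas give a cofiber sequence
\[
M\longrightarrow z^*z_!M\longrightarrow\Theta M.
\]
They also express $\Theta^{n+1}M$ as the pushforward, from the $(n+2)$-fold fiber power of $Z$, of the tensor product of a base change of $M$ with $n+1$ base changes of $D$.
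Hence $\Theta^{n+1}=0$.
If $z_!M=0$, then $\Theta M\simeq\Sigma M$, and so $\Sigma^{n+1}M=0$.
\end{proof}

\begin{proposition}
\label{prop:linearization}
The tensor bundle $\sT(\cE)$ is a linear thickening of order $\leq n$, and the homology $U_\cE$ is convergent.
\end{proposition}

\begin{proof}
The ideal $\cI_B=\cJ_{\iota B}$ is nilpotent by Lemma~\ref{lem:pushforward}.
We have $h_B=\susp\circ\iota$.
By \eqref{eq:stabilization}, the functor $\sigma_B$ applies $\iota$ levelwise, so it is right adjoint to $\pi_B$.
This proves the first assertion.

\smallskip
Let us check Definition~\ref{def:convergent}(i).
Let $u:X\to Z$ be a vertical map over $B$.
Clearly $\cof(u)\in\cI_B$.
Moreover $\cof(u)=z_!N$, where $z:Z\to\iota B$ is the structure map and $N$ is the cofiber of $u_!\bone\to\bone$ in $\Sp(\cE\slice Z)$.
If $\cof(u)=0$, then $N=0$ by Lemma~\ref{lem:pushforward}.
Pulling back along $u$, we find that the pointed object $X\times_ZX$ of $\cE\slice X$ has trivial suspension spectrum.
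By Lemma~\ref{lem:nilpotent}(3), the map $u$ is a monomorphism.
It is then invertible by Lemma~\ref{lem:nilpotent}(2).

\smallskip
Let us check (ii), with all products taken over $\iota B$.
Regard $\Cob^\bullet(Z,Z,Z)$ as a cosimplicial object over $Z\times Z$, by means of the two outer factors.
It is the cobar construction, in $\cE\slice{Z\times Z}$, of the two tautological sections of the base change of $Z$.
By Lemmas~\ref{lem:cobar} and~\ref{lem:pushforward}, every exact functor preserves the totalization in the map
\[
e:\Delta(Z)_!\bone\longrightarrow\Tot\,\susp\Cob^\bullet(Z,Z,Z)
\qquad\text{of }\Sp(\cE\slice{Z\times Z}).
\]
Over the first factor $Z$, the augmented cosimplicial object $Z\to\Cob^\bullet(Z,Z,Z)$ is split by the maps which forget the last factor.
Hence $p_{1!}(e)$ is invertible.
The projection $p_1:Z\times Z\to Z$ is vertical, so $e$ is invertible by Lemma~\ref{lem:pushforward}.
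The Eilenberg--Moore map of $(X,Z,Y)$ is obtained from $e$ by pulling back to $X\times Y$ and pushing forward to $\iota B$.
\end{proof}

\section{Coalgebras and the classification of thickenings}

\subsection{The topos of coalgebras}

Let $\cT$ be a linear thickening of order $\leq n$.

\begin{definition}
We write $\sW(\cT)\subseteq\Coalg(\cT)$ for the full subcategory of pairs $(B,C)$, with $C\in\Coalg(\cT_B)$, such that $\pi_B$ inverts the counit of $C$.
\end{definition}

\begin{proposition}
\label{prop:extension}
The category $\cW=\sW(\cT)$ is an extension of $\cB$, and the forgetful functor $U:\cW\to\cT$ is a convergent homology.
\end{proposition}

\begin{proof}
The homology $U_\cB$ lifts to a functor $\cB\to\Coalg(\sT(\cB))$, $B\mapsto(B,\bone)$, which preserves colimits and finite products.
It is fully faithful, because it picks out the terminal object of each fiber.
By definition,
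\begin{equation}
\label{eq:W}
\cW=\Coalg(\cT)\times_{\Coalg(\sT(\cB))}\cB.
\end{equation}
This is a pullback of cocontinuous functors between presentable categories, and these functors preserve finite products.
Hence $\cW$ is presentable, and it is closed in $\Coalg(\cT)$ under colimits and finite products.
It is also closed under the functors $g^*$, so it is a cartesian fibration over $\cB$.

The fiber $\cW_B$ contains the terminal coalgebra.
Let $X\to Z\leftarrow Y$ be a diagram in $\cW_B$.
Its pullback in $\Coalg(\cT_B)$ is the limit of its cobar construction.
Put $C^\bullet=U\Cob^\bullet(X,Z,Y)$.
By Lemma~\ref{lem:cobar}, every functor $N\otimes-$ preserves $\Tot C$.
The category $\Delta\op$ is sifted, so
\[
(\Tot C)^{\otimes r}=\lim_{\Delta^r}\,C^{k_1}\otimes\dots\otimes C^{k_r}=\Tot\,(C^{\otimes r})
\]
for all $r\geq0$.
By Proposition~\ref{prop:coalgebras}(3), we get $U(X\times_ZY)=\Tot C$.
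The exact functors $\pi_B$ and $g^*$ preserve this totalization.
Hence $X\times_ZY$ belongs to $\cW_B$, and it is preserved by $g^*$.

By Section~\ref{sec:fibrations}, the projection $q:\cW\to\cB$ is left-exact.
It has the fully faithful right adjoint $B\mapsto(B,\bone)$.
Thus $\cW$ is an extension and $U$ is a homology.
We have just proved Definition~\ref{def:convergent}(ii).
Condition (i) follows from the definition of $\cW$ and the conservativity of $U$.
\end{proof}

To prove that groupoids are effective in $\cW$, we need a descent property of leading terms.
For a groupoid object $B_\bullet$, the d\'ecalage $B_{\bullet+1}$ is a split simplicial object with colimit $B_0$.
The face map $d:B_{\bullet+1}\to B_\bullet$ is a cartesian transformation, and in particular $B_{\bullet+1}$ is again a groupoid.

\begin{lemma}
\label{lem:cech}
Let $B_\bullet$ be a groupoid in $\cB$ with colimit $B$, and let $(B_\bullet,c_\bullet)$ be a simplicial object of $\cT$ with colimit $(B,0)$.
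Suppose that $c_i\to\alpha^*c_j$ is invertible modulo $\cA_k$ for every simplicial operator $\alpha:B_i\to B_j$.
Then $c_i\in\cA_k$ for all $i$.
\end{lemma}

\begin{proof}
Let $f_i:B_i\to B$ and $g_i:B_{i+1}\to B_0$ be the augmentations.
Groupoids are effective in $\cB$, so $B_{i+1}=B_0\times_BB_i$, and $f_0^*f_{i!}=g_{i!}d^*$ by base change.
The face map $c_{\bullet+1}\to c_\bullet$ induces a map of simplicial objects of $\cT_{B_0}$,
\[
g_{i!}c_{i+1}\longrightarrow g_{i!}d^*c_i=f_0^*f_{i!}c_i,
\]
which is invertible modulo $\cA_k$ in each degree.
By \eqref{eq:colimit}, the source has colimit $c_0$, because $c_{\bullet+1}$ is split.
The target has colimit $f_0^*(0)=0$.
Hence $c_0\in\cA_k$.
The hypothesis, applied to any operator $B_i\to B_0$, then gives $c_i\in\cA_k$.
\end{proof}

\begin{theorem}
\label{thm:topos}
For every linear thickening $\cT$ of order $\leq n$, the category $\sW(\cT)$ is a topos, and it is a thickening of $\cB$ of order $\leq n$.
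\end{theorem}

\begin{proof}
The category $\cW=\sW(\cT)$ is presentable.
By \cite[Theorem 6.1.0.6]{HTT}, it is a topos if its colimits are universal, its coproducts are disjoint and its groupoids are effective.
Let $H_B:\cW\slice{\iota B}\to\cT_B$ be the functors associated to $U$ by Lemma~\ref{lem:relative}.

\smallskip\noindent
{\it Colimits are universal.}
Let $Z=\colim X_i$, and let $v:Y\to Z$ be a map over $g:B'\to B$.
We must show that $w:\colim(X_i\times_ZY)\to Y$ is invertible.
This map is vertical, since colimits are universal in $\cB$.
It therefore suffices to show that $H_{B'}(w)$ is invertible.
By factoring $v$, we may assume that $v$ is cartesian or vertical.

If $v$ is cartesian, then $H_{B'}(X_i\times_ZY)=g^*H_B(X_i)$.
The colimit of this diagram is $g^*UZ=UY$, as required.

Suppose that $v$ is vertical, and let $X\to Z$ be any map, lying over $f$.
The cobar construction of $(X,Z,Y)$ in $\cW\slice{\iota B}$ is that of $(X,f^*Z,f^*Y)$ in the fiber $\cW_{qX}$.
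Applying $f_!$ to the Eilenberg--Moore isomorphism and using Lemma~\ref{lem:cobar}, we see that the natural map
\[
H_B(X\times_ZY)\longrightarrow\Tot_nH_B\Cob^\bullet(X,Z,Y)=\Tot_n\big(H_B(X)\otimes UZ^{\otimes\bullet}\otimes UY\big)
\]
is invertible.
The target is a finite limit of cocontinuous functors of $X\in\cW\slice Z$ with values in a stable category.
It is therefore cocontinuous, and $H_B(w)$ is invertible.

\smallskip\noindent
{\it Coproducts are disjoint.}
The object $X\times_{X\sqcup Y}Y$ lies over the initial object $\emptyset$ of $\cB$, as does the initial object of $\cW$.
The unit of $\cT_\emptyset$ belongs to the nilpotent ideal $\cI_\emptyset$, so $\cT_\emptyset=0$.
Thus $\cW_\emptyset$ has a single object.

\smallskip\noindent
{\it Groupoids are effective.}
Let $X_\bullet$ be a groupoid in $\cW$ with colimit $X$.
The face map and the augmentation of $X_{\bullet+1}$ define a map of simplicial objects
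\[
u_\bullet:X_{\bullet+1}\longrightarrow X_\bullet\times_XX_0,
\]
and we must show that $u_0$ is invertible.
Each $u_i$ is vertical, since the groupoid $qX_\bullet$ is effective in $\cB$.
The transformation $u_\bullet$ is cartesian, since its source and target are cartesian over $X_\bullet$.
Its colimit is invertible, since colimits are universal.

The objects $c_i=\cof(u_i)$ form a simplicial object of $\cT$ over the groupoid $qX_{\bullet+1}$.
By \eqref{eq:colimit} and the cocontinuity of $U$, its colimit is $\cof(\colim u_\bullet)=0$.
Suppose that $c_i\in\cA_k$ for all $i$, where $k\geq1$.
This holds for $k=n$.
By Lemma~\ref{lem:leading}, the maps $c_i\to\alpha^*c_j$ are invertible modulo $\cA_{k-1}$.
By Lemma~\ref{lem:cech}, it follows that $c_i\in\cA_{k-1}$ for all $i$.
Descending induction gives $c_0=0$, so $u_0$ is invertible.

\smallskip
Thus $\cW$ is a topos.
If $u_0,\dots,u_n$ are any vertical maps, their pushout product is vertical, and
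\[
\cof(u_0\pp\dots\pp u_n)=\cof(u_0)\boxtimes\dots\boxtimes\cof(u_n)=0.
\]
So the pushout product is invertible, and $\cW$ has order $\leq n$.
\end{proof}

\subsection{The classification theorem}

\begin{proposition}
\label{prop:adjunction}
The functor $\sT:\Thick_n(\cB)\to\Lin_n(\cB)$ has the right adjoint $\sW$.
The counit $\sT\sW(\cT)\to\cT$ corresponds to the forgetful homology $U:\sW(\cT)\to\cT$.
\end{proposition}

\begin{proof}
Combine Corollary~\ref{cor:universal}, Proposition~\ref{prop:coalgebras}(2) and the pullback \eqref{eq:W}.
We find that morphisms $F:\sT(\cE)\to\cT$ over $\sT(\cB)$ are equivalent, naturally in $\cE$, to the functors $\phi:\cE\to\sW(\cT)$ over $\cB$ which preserve colimits, finite products and cartesian maps.
The two are related by $U\phi=FU_\cE$.
Every morphism of thickenings is such a functor $\phi$, so it remains to show that every such $\phi$ is left-exact.

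By Section~\ref{sec:fibrations}, it is enough to check this on each fiber.
A finite product in a fiber is obtained from the product in the total category by a cartesian lift of the diagonal.
Hence $\phi$ preserves finite products in the fibers, and so it preserves cobar constructions.
For a diagram $X\to Z\leftarrow Y$ in $\cE_B$, we get
\[
U\phi(X\times_ZY)
=F\Tot U_\cE\Cob^\bullet(X,Z,Y)
=\Tot U\Cob^\bullet(\phi X,\phi Z,\phi Y)
=U(\phi X\times_{\phi Z}\phi Y),
\]
by Proposition~\ref{prop:linearization}, Lemma~\ref{lem:cobar} and Proposition~\ref{prop:extension} respectively.
The conclusion follows because $U$ is conservative.
\end{proof}

The next lemma imitates the resolution of a nilpotent space by principal fibrations \cite{BK}.

\begin{lemma}
\label{lem:tower}
Let $\cE$ be a thickening and let $\cI$ be the ideal of $\sT(\cE)$.
The fiber $\cE_B$ is generated under finite limits by the objects $\Omega^\infty c$, for $c\in\cI_B$.
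\end{lemma}

\begin{proof}
We write $U=U_\cE$.
Let $u:Y\to Z$ be a map in $\cE_B$, and suppose that $c=\cof(u)$ belongs to $\cA_m$ for some $m\geq1$.
The cofiber sequence $UY\to UZ\to c$ is adjoint to a commutative square from $u$ to the base point $1\to\Omega^\infty c$.
Hence $u$ factors as
\[
Y\xrightarrow{\ u'\ }Z'=Z\times_{\Omega^\infty c}1\xrightarrow{\ v\ }Z.
\]
By construction, the composite
\[
c=\cof(u)\longrightarrow\cof(v)\longrightarrow\overline U(\Omega^\infty c)\longrightarrow c
\]
is the identity.
We have $U\st(c)=c$.
By Lemma~\ref{lem:spectrum}, the object $\overline U(\Omega^\infty c)$ is in $\cA_m$, and the third map is invertible modulo $\cA_{m-1}$.
So is the second map, by Lemma~\ref{lem:leading}.
Hence so is the first map, which means that $\cof(u')\in\cA_{m-1}$.

Start with $Z=1$ and $m=n$, and repeat this construction $n$ times.
We obtain a vertical map with source $Y$ and with zero cofiber, whose target is built from objects $\Omega^\infty c$ by finite limits.
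This map is invertible by Proposition~\ref{prop:linearization}.
\end{proof}

\begin{proposition}
\label{prop:conservative}
A morphism of thickenings $\phi:\cE\to\cE'$ is an equivalence if $\sT(\phi)$ is.
\end{proposition}

\begin{proof}
The functor $\phi$ preserves cartesian maps, so it suffices to treat each $\phi_B:\cE_B\to\cE'_B$.
The equivalence $\sT(\phi)_B$ identifies the two ideals, and it commutes with the adjunctions $\susp\dashv\Omega^\infty$.
Hence the map
\[
\Map(X,Y)\longrightarrow\Map(\phi X,\phi Y)
\]
is invertible for $X\in\cE_B$ and $Y=\Omega^\infty c$.
As $\phi_B$ is left-exact, Lemma~\ref{lem:tower} shows that it is invertible for all $Y$.
Thus $\phi_B$ is fully faithful.
Its image is closed under finite limits and contains $\Omega^\infty c'$ for every $c'$ in the ideal of $\sT(\cE')_B$.
By Lemma~\ref{lem:tower} again, the image is all of $\cE'_B$.
\end{proof}

\begin{theorem}
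\label{thm:comonadic}
The functor $\sT:\Thick_n(\cB)\to\Lin_n(\cB)$ is left adjoint to $\sW$, and it is comonadic.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:adjunction} and~\ref{prop:conservative}, the functor $\sT$ is a conservative left adjoint.
By the Barr--Beck theorem \cite[Theorem 4.7.3.5]{HA}, it suffices to show that $\Thick_n(\cB)$ has totalizations and that $\sT$ preserves them.

Let $\cE^\bullet$ be a cosimplicial thickening, and let $\cE$ be the limit of the underlying categories.
It is a topos, and it is also the limit with respect to cocontinuous left-exact functors \cite[Proposition 6.3.2.3]{HTT}.
The transition functors commute with $q$ and with $\iota$, and $\Delta$ is weakly contractible.
The adjunctions $q\dashv\iota$ therefore pass to the limit and make $\cE$ an extension of $\cB$.
A map of $\cE$ is vertical, and an object of $\cE$ is a sheaf, exactly when this holds for all its components.
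It follows that $\cE$ has order $\leq n$ and is the limit in $\Thick_n(\cB)$.

We have $\cE\slice{\iota B}=\lim\cE^\bullet\slice{\iota B}$, and $\Sp(-)$ preserves limits of left-exact functors.
Hence $\sT(\cE)_B=\lim\sT(\cE^\bullet)_B$ as tensor categories.
The projections are jointly conservative and commute with the functors $f_!$.
A natural family of tensor functors into $\sT(\cE)$ therefore commutes with the functors $f_!$ if and only if its components do.
So $\sT(\cE)$ is the limit of $\sT(\cE^\bullet)$ among tensor bundles, and hence in $\Lin_n(\cB)$.
\end{proof}

\subsection{Tame thickenings}

\begin{definition}[Tameness]
\label{def:tame}
A linear thickening $\cT$ is {\it tame} if the norm map
\[
(N\otimes c^{\otimes k})_{h\Sigma_k}\longrightarrow(N\otimes c^{\otimes k})^{h\Sigma_k}
\]
is invertible in $\cT_B$ for all $B$, all $N\in\cT_B$, all $c\in\cI_B$ and all $k\leq n$.
A thickening $\cE$ is {\it tame} if $\sT(\cE)$ is.
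\end{definition}

For example, $\cT$ is tame if $n!$ acts invertibly on the objects of its ideal.
Indeed, the $\Sigma_k$-object $N\otimes c^{\otimes k}$ is then a retract of an induced one.
Further examples are given in Section~\ref{sec:applications}.

\begin{proposition}
\label{prop:counit}
If $\cT$ is tame, the counit $\sT\sW(\cT)\to\cT$ is invertible.
\end{proposition}

\begin{proof}
Put $\cW=\sW(\cT)$ and fix $B$.
The counit is the tensor functor $F=H_B\st:\Sp(\cW\slice{\iota B})\to\cT_B$.
Let $G$ be its right adjoint, so that $\Omega^\infty G$ is right adjoint to $H_B$.
Let $\cI'=\Sp(\cW_B)$ be the ideal of the source.
The functor $F$ takes $\cI'$ into $\cI_B$.

\smallskip
We first compute $G$ on $\cI_B$.
Norm maps are compatible with cocontinuous exact functors.
So by tameness, the limits $(c^{\otimes j})^{h\Sigma_j}$, for $c\in\cI_B$, are preserved by all the functors $N\otimes-$ and $f^*$.
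By Proposition~\ref{prop:coalgebras}(4), the cofree coalgebra $Rc$ in $\cT_B$ satisfies
\begin{equation}
\label{eq:cofree}
URc=\bone\oplus c\oplus\bigoplus_{j=2}^n(c^{\otimes j})_{h\Sigma_j}
\qquad\text{and}\qquad f^*Rc=Rf^*c.
\end{equation}
In particular $Rc\in\cW_B$.
For $X\in\cW\slice{\iota B}$ with structure map $f:qX\to B$, we have
\[
\Map_{\cW\slice{\iota B}}(X,Rc)=\Map_{\cW_{qX}}(X,Rf^*c)=\Map(UX,f^*c)=\Map(H_BX,c).
\]
Thus $\Omega^\infty Gc=Rc$.
So $Gc$ is the spectrum $(R\,\Sigma^kc)_k$, and it belongs to $\cI'$.

\smallskip
Next we show that $F:\cI'\to\cI_B$ is an equivalence.
By \eqref{eq:cofree},
\[
FGc=c\ \oplus\ \bigoplus_{j=2}^n\Big(\colim_k\Sigma^{-k}(\Sigma^kc)^{\otimes j}\Big)_{h\Sigma_j},
\]
and the counit $FGc\to c$ is the first projection.
In the $j$-th colimit, the transition maps are induced by the diagonal $S^1\to S^j$.
They are null after forgetting the action, since $j\geq2$.
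Hence these colimits vanish, and $FGc=c$.
The functor $F$ is conservative on $\cI'$, by the case $m=0$ of Lemma~\ref{lem:spectrum}.
Therefore $F$ and $G$ are inverse equivalences between $\cI'$ and $\cI_B$.

\smallskip
Finally, consider the map $\Map(x,y)\to\Map(Fx,Fy)$, where $x$ is arbitrary.
It is invertible for $y\in\cI'$, since then $y=GFy$.
It is invertible for $y=\sigma_BM$, since $F$ commutes with $\pi_B$ and $\sigma_B$, so that both sides are $\Map(\pi_Bx,M)$.
These two classes of objects are closed under shifts, and every $y$ is an extension \eqref{eq:sequence} of one by the other.
So $F$ is fully faithful.
Its image contains $\cI_B$ and all the objects $\sigma_BM$, so it is all of $\cT_B$ by \eqref{eq:sequence}.
\end{proof}

\begin{theorem}
\label{thm:tame}
The functors $\sT$ and $\sW$ are inverse equivalences between tame thickenings and tame linear thickenings of $\cB$ of order $\leq n$.
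\end{theorem}

\begin{proof}
If $\cT$ is tame, the counit at $\cT$ is invertible by Proposition~\ref{prop:counit}.
In particular $\sW(\cT)$ is tame.
Let $\cE$ be tame, with unit $\eta:\cE\to\sW\sT(\cE)$.
The map $\sT(\eta)$ is a section of the counit at $\sT(\cE)$, so it is invertible.
Hence $\eta$ is invertible by Proposition~\ref{prop:conservative}.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Completion towers}
\label{sec:towers}

Let $\cE\to\cB$ be any accessible left-exact localization of topoi, and let $\cK$ be its congruence.
By \cite[Proposition 4.2.12]{I}, we have $\cK=\Lambda\ac$, where $\Lambda$ is the set of iterated diagonals of a set of generators.
By Theorem~\ref{thm:product}, the class $\cK^{n+1}$ is the congruence generated by the set $\Lambda^{\square(n+1)}$.
The higher sheaves for this set form a topos $\cE^{(n)}$, and the reflector $\cE\to\cE^{(n)}$ is left-exact \cite[Theorem 4.3.3]{I}.
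The reflector preserves pushout products, so $\cE^{(n)}$ is a thickening of $\cB$ of order $\leq n$.

For example, let $\cE$ be the topos of functors from finite spaces to spaces, and let $\cE\to\cS$ be evaluation at the point.
Then $\cE^{(n)}$ is the topos of $n$-excisive functors \cite[Theorem B]{III}.

\begin{corollary}
For every accessible left-exact localization $\cE\to\cB$ and every $n$, the functor $\susp$ lifts to a conservative, cocontinuous and left-exact functor between topoi
\[
\cE^{(n)}\longrightarrow\sW\sT(\cE^{(n)}).
\]
It is an equivalence if $\cE^{(n)}$ is tame.
\end{corollary}

\begin{proof}
The functor is the unit of Proposition~\ref{prop:adjunction}.
A map which it inverts is vertical and has zero cofiber, so it is invertible by Proposition~\ref{prop:linearization}.
The last assertion is Theorem~\ref{thm:tame}.
\end{proof}

\subsection{Split thickenings of the point}

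A thickening is {\it split} if $\iota$ is also left adjoint to $q$, or equivalently if all its fibers are pointed.
Let $\Split_n\subseteq\Thick_n(\cS)$ be the full subcategory of split thickenings.

Let $\Nil_n$ be the category of non-unital tensor categories $\cI$ in which every product of $n+1$ objects is zero.
Such an $\cI$ has a unitalization $\cI^+=\Sp\times\cI$, which is a tensor category over $\Sp$ \cite[5.4.4]{HA}.
For a space $B$, put $\cT^\cI_B=[B,\cI^+]$.

\begin{lemma}
The assignment $\cI\mapsto\cT^\cI$ is a fully faithful functor $\Nil_n\to\Lin_n(\cS)$.
\end{lemma}

\begin{proof}
The functors $f_!$ are given by colimits over the fibers of $f$, so the base change and projection formulas hold.
The total category is presentable \cite{Hoyois}.
The functor $\sigma_B$ is the inclusion of the factor $[B,\Sp]$, which is right adjoint to the projection.
So $\cT^\cI$ is a linear thickening.

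The functor $\cT^\cI$ takes colimits of spaces to limits, and a cocontinuous functor applied pointwise commutes with $f_!$.
Hence a morphism $\cT^\cI\to\cT^\cJ$ is the same as a tensor functor $\cI^+\to\cJ^+$ over $\Sp$.
This is in turn the same as a non-unital tensor functor $\cI\to\cJ$.
\end{proof}

We identify $\Nil_n$ with its image.

\begin{proposition}
\label{prop:split}
The adjunction $\sT\dashv\sW$ restricts to a comonadic adjunction between $\Split_n$ and $\Nil_n$, in which $\sT(\cE)$ is the kernel of $\Sp(\cE)\to\Sp$.
It is an equivalence on tame objects.
\end{proposition}

\begin{proof}
Let $\cE$ be split.
Then $\iota$ is cocontinuous, and descent in $\cE$ gives $\sT(\cE)_B=[B,\Sp(\cE)]$.
The functor $\Sp\to\Sp(\cE)$ induced by $\iota$ is the unit, and it is both left and right adjoint to $\pi$.
Its image is therefore orthogonal to $\cI=\ker\pi$ on both sides.
By \eqref{eq:sequence}, the tensor functor $\cI^+\to\Sp(\cE)$ is an equivalence.

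Conversely, let $C$ be an object of $\sW(\cT^\cI)_B$.
The space of coalgebra maps $\bone\to C$ is a limit of products of spaces $\Map(\bone,C^{\otimes k})$.
These spaces are preserved by $\pi$, since $\bone$ lies in the factor $[B,\Sp]$.
As $\pi C$ is the terminal coalgebra, the space of maps is contractible.
So $\sW(\cT^\cI)$ is split.

The subcategory $\Split_n$ is closed under totalizations.
Comonadicity now follows from the proof of Theorem~\ref{thm:comonadic}, and the last assertion from Theorem~\ref{thm:tame}.
\end{proof}

Explicitly, $\sW(\cI)$ is the category of pairs formed by a space $B$ and a $B$-indexed family of non-unital coalgebras in $\cI$.

\begin{examples}
\quad
\begin{enumerate}[label=\alph*)]
\item For $n=1$, the category $\cI$ is any stable presentable category with the zero product, and it is always tame.
The topos $\sW(\cI)$ is the topos of parametrized objects of \cite{Hoyois}.

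\item Let $\cV$ be any tensor category.
The objects of $\cV$ graded by $\{1,\dots,n\}$ form an object of $\Nil_n$, in which products of weight $>n$ are set to zero.
It is tame if $n!$ is invertible in $\cV$.

\item If $\cI$ is a module over the category of $T(h)$-local spectra, for a telescope $T(h)$, then all norm maps for finite groups are invertible in $\cI$ \cite{Kuhn,CSY}.
So $\cI$ is tame, whatever the prime and the order.
\end{enumerate}
\end{examples}

\begin{remark}
Tameness cannot be omitted from Proposition~\ref{prop:counit}.
Take $\cV=\Sp$ and $n=2$ in example (b).
The cofree non-unital coalgebra on $c$ is $c\oplus(c^{\otimes2})^{h\Sigma_2}$, because products with objects of weight $2$ vanish.
The computation in the proof of Proposition~\ref{prop:counit} then gives
\[
FGc=c\oplus\colim_k\Sigma^{-k}\big((\Sigma^kc)^{\otimes2}\big)^{h\Sigma_2}=c\oplus(c^{\otimes2})^{t\Sigma_2}.
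\]
The second summand is nonzero for $c=H\mathbb F_2$ in weight $1$.
It is the target of the first Tate diagonal of \cite{Heuts}.
\end{remark}

\subsection{Realization of nilpotent tensor categories}

Let $\cC$ be a stable presentable category.
The free non-unital tensor category on $\cC$ is $\prod_{r\geq1}\Sym^r\cC$, where $\Sym^r\cC=(\cC^{\otimes r})_{h\Sigma_r}$.
The inclusion of $\Nil_n$ into all non-unital tensor categories has a left adjoint $L$, the quotient by the ideal generated by $(n+1)$-fold products.
It takes the free object to
\[
\cF_n(\cC)=\prod_{r=1}^n\Sym^r\cC.
\]

\begin{lemma}
\label{lem:free}
The category $\cF_n(\cC)$ is tame.
\end{lemma}

\begin{proof}
Colimits of presentable categories indexed by a space agree with limits.
So an object $x$ of $\cF_n(\cC)^+$ is a sequence of $\Sigma_r$-equivariant objects $x_r\in\cC^{\otimes r}$, for $0\leq r\leq n$.
The functors $x\mapsto x_r\in\cC^{\otimes r}$ are jointly conservative, and they preserve limits and colimits.

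The product is given by induction from Young subgroups, as for symmetric sequences.
Thus $(N\otimes c^{\otimes k})_r$ is a direct sum indexed by the maps $a:\{1,\dots,r\}\to\{0,\dots,k\}$.
The summand of $a$ is the external product of $N$ on $a^{-1}(0)$ with $c$ on each $a^{-1}(j)$, $j\geq1$.
If $c\in\cF_n(\cC)$, then $c_0=0$, so only the maps whose image contains $\{1,\dots,k\}$ contribute.
The group $\Sigma_k$ permutes these maps freely.
Hence $(N\otimes c^{\otimes k})_r$ is an induced $\Sigma_k$-object, and its norm map is invertible.
Norm maps in $[B,\cF_n(\cC)^+]$ are computed pointwise, so this proves the lemma.
\end{proof}

\begin{theorem}
\label{thm:realization}
Every $\cI\in\Nil_n$ is the kernel of $\Sp(\cE)\to\Sp$ for a split thickening $\cE$ of $\cS$ of order $\leq n$, which can be chosen functorially in $\cI$.
If $\cI$ is tame, then $\cE$ is unique.
\end{theorem}

\begin{proof}
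The bar resolution \cite[Example 4.7.2.7]{HA} expresses $\cI$, functorially, as the colimit of a simplicial diagram of free non-unital tensor categories.
Applying $L$, we get $\cI=\colim\cF_\bullet$ in $\Nil_n$, where each term has the form $\cF_n(\cC)$.
By Lemma~\ref{lem:free} and Proposition~\ref{prop:counit}, the simplicial object $\sW(\cF_\bullet)$ of $\Split_n$ satisfies $\sT\sW(\cF_\bullet)=\cF_\bullet$.

The functor $\sT:\Split_n\to\Nil_n$ is comonadic by Proposition~\ref{prop:split}, so it creates colimits.
Hence $\cE=\colim\sW(\cF_\bullet)$ exists in $\Split_n$, depends functorially on $\cI$, and satisfies $\sT(\cE)=\cI$.
Uniqueness in the tame case is the last assertion of Proposition~\ref{prop:split}.
\end{proof}

\end{document}
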